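\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{definition}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{rema}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathbf M}
\DeclareMathOperator{\FR}{FillRad}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{\bf Cycles of large filling radius and entire minimizers\\ in covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gromov asked whether the universal cover of a closed aspherical manifold of dimension $n\geq5$ must contain $2$-cycles of arbitrarily large filling radius. We prove that it does whenever the fundamental group contains no expanders, in particular whenever it embeds coarsely in Hilbert space. If the group has property A we obtain such cycles in every dimension below $n$. We deduce that, for any metric, the cover then contains entire area-minimizing cycles mod $2$ of every intermediate dimension. Finally, in codimension one we remove all the hypotheses: every infinite regular cover of a closed Riemannian manifold contains an area-minimizing boundary, as well as minimizing phase transitions for the Allen--Cahn energy.
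\end{abstract}

\section{Introduction and statement of the results}

Let $M$ be a closed aspherical Riemannian manifold of dimension $n$, with fundamental group $\Gamma$ and universal cover $X$. The filling radius $\FR(z)$ of a compact cycle $z$ in $X$ is the infimum of the numbers $r$ such that $z$ bounds in its $r$-neighborhood. We study for which dimensions $i$ one has
\begin{equation}\label{problem}
\sup\{\FR(z): z \text{ is an $i$-cycle in } X\}=\infty .
\end{equation}
By Alexander duality, this asks for linked cycles of dimensions $i$ and $n-1-i$ which are arbitrarily far apart.

Property \eqref{problem} is obvious for $i=0$ and $i=n-1$. For $i=1$ and $i=n-2$ it is the linking lemma used by Chodosh--Li \cite{CL} and Gromov \cite[4.G]{G} to rule out positive scalar curvature on aspherical manifolds of dimensions four and five. If $X$ has a proper Lipschitz map of nonzero degree to $\mathbb R^n$, as happens in nonpositive curvature, one gets every $i$ by pulling back linked spheres. In \cite[Section 4]{G} Gromov observes that \eqref{problem} seems to hold in all known examples, and singles out the first unknown case: for $n\geq5$, does $X$ always contain $2$-cycles of arbitrarily large filling radius?

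The question is tied to the existence of entire minimizers. Every infinite regular cover of a closed manifold contains a geodesic line, and one would like to have analogues in higher dimensions. They are known under special geometric assumptions. For hyperbolic space and negative curvature see \cite{A,BL,L}, and for higher rank see \cite{KL}. For hypersurfaces there is the theory of plane-like minimizers \cite{Mo,B,CdL}, which starts from a homomorphism of the deck group to $\mathbb R$. Phase transitions on hyperbolic space and on hyperbolic groups are constructed in \cite{BM,Mr}. Here we make no assumption on curvature, and use only the following two notions.

\begin{definition}\label{def}
Let $G$ be a connected graph of bounded degree.
\begin{itemize}
\item[i.] $G$ \emph{contains expanders} if there are $c>0$ and arbitrarily large finite subgraphs $G'$ in which every set $A$ of at most half the vertices is joined to $G'\setminus A$ by at least $c|A|$ edges.
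\item[ii.] $G$ has \emph{property A} if for every $\epsilon>0$ there are $s$ and probability measures $p_v$ on the vertices, with $p_v$ supported within distance $s$ of $v$, such that $\|p_u-p_v\|_1\leq\epsilon$ for adjacent $u,v$.
\end{itemize}
A finitely generated group has one of these properties if one of its Cayley graphs does.
\end{definition}

Property A is a quasi-isometry invariant. It holds for amenable groups, hyperbolic groups, groups of finite asymptotic dimension and linear groups. It implies coarse embeddability in Hilbert space, which in turn excludes expanders; see \cite{NY,GHW}.

Chains have coefficients in an arbitrary field $\F$. Taking $\F=\mathbb Q$ below gives integral cycles no nonzero multiple of which bounds nearby. The first result addresses Gromov's question.

\begin{teo}\label{thm-two}
Let $M$ be a closed aspherical manifold of dimension $n\geq5$ whose fundamental group contains no expanders. Then \eqref{problem} holds for $i=2$ and $i=n-3$. In particular, if $n\leq6$ it holds for all $0\leq i\leq n-1$.
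\end{teo}

With property A we can determine exactly the dimensions in which \eqref{problem} holds, and the space need not be a manifold. We write $\cd_\F$ for cohomological dimension over $\F$.

\begin{teo}\label{thm-all}
Let $X$ be the universal cover of a finite aspherical simplicial complex with fundamental group $\Gamma$.
\begin{enumerate}
\item If $\Gamma$ has property A, then \eqref{problem} holds if and only if $i<\cd_\F\Gamma$. For a closed aspherical $n$-manifold this means all $0\leq i\leq n-1$.
\item If $\Gamma$ has a subgroup $\Lambda$ with property A and with a finite classifying complex, then \eqref{problem} holds for all $i<\cd_\F\Lambda$.
\end{enumerate}
\end{teo}

We do not settle Gromov's question for arbitrary groups containing expanders. The only aspherical manifolds we know with such groups come from the reflection trick \cite{S,O}, and for those the second part of Theorem \ref{thm-all} gives \eqref{problem} in every dimension (Remark \ref{rem-davis}).

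A locally rectifiable $k$-chain $T$ mod $2$ with $\partial T=0$ is an \emph{entire minimizing cycle} if its mass cannot be decreased by adding a compactly supported cycle. Its support is a smooth minimal submanifold outside a set of dimension at most $k-2$ \cite{F2}.

\begin{teo}\label{thm-min}
Let $M$ be a closed aspherical Riemannian $n$-manifold. Suppose that $\Gamma$ has property A, or that $n\leq6$ and $\Gamma$ contains no expanders. Then $X$ contains a nonzero entire minimizing $k$-cycle mod $2$ for every $1\leq k\leq n-1$. In any dimension $n\geq5$, the absence of expanders suffices for $k=3$ and $k=n-2$.
\end{teo}

For hypersurfaces the existence problem has a complete answer, with no condition on the group or on the topology. Let $\lambda_0(X)$ be the bottom of the spectrum of $-\Delta$.

\begin{teo}\label{thm-hyp}
Let $X$ be a connected regular cover of a closed Riemannian manifold, with infinite deck group. Then:
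\begin{enumerate}
\item $X$ contains a set of locally finite, nonzero perimeter which minimizes perimeter under all compact perturbations.
\item If $\varepsilon^2\lambda_0(X)<1$, the equation $-\varepsilon^2\Delta u=u-u^3$ has a bounded sign-changing solution on $X$ which minimizes the energy under all compact perturbations.
\end{enumerate}
\end{teo}

Theorems \ref{thm-two} and \ref{thm-all} are proved by contradiction. If $j$-cycles can be filled nearby, a $(j+1)$-cycle can be cut into pieces and each piece can be closed up. Repeated cuts move the cycle by an unbounded distance, so we measure its position by an exponentially weighted size. The hypotheses on $\Gamma$ provide cuts which are cheap for that weight. Theorem \ref{thm-hyp} needs a different argument, which in the nonamenable case minimizes over random functions invariant under the deck group.

Section 2 fixes the setting and Section 3 develops weights and cuts. In Section 4 we construct cycles of small weight all of whose fillings have large weight. Theorems \ref{thm-two} and \ref{thm-all} are proved in Sections 5 and 6, and Theorem \ref{thm-min} in Section 7. Section 8, which is independent of the rest, treats codimension one.

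\section{The filling radius on the universal cover}

\subsection{The model}

Until the end of Section 6, $X$ is the universal cover of a finite aspherical simplicial complex. For a manifold we lift a smooth triangulation. Let $V$ be the vertex set, $d$ the path metric of the $1$-skeleton, and $N_r(A)$ the set of vertices at distance at most $r$ from $A\subset V$. Fix $b\geq2$ with $|N_1(v)|\leq b$ for all $v$, so that $|N_r(v)|\leq b^r$.

Chains are simplicial and finite unless otherwise stated, and $0$-cycles are reduced. Thus every cycle bounds. We write $V(c)$ for the set of vertices of the simplices appearing in a chain $c$, and put
$$\FR(z)=\min\{r: z=\partial T \text{ with } V(T)\subset N_r(V(z))\}.$$
The $1$-skeleton is quasi-isometric to the Riemannian cover, and the simplicial and singular homologies of a subcomplex agree. Hence \eqref{problem} in this sense implies \eqref{problem} in the Riemannian sense.

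Each ball contracts inside a larger one and there are finitely many orbits of vertices. So there is a nondecreasing function $\rho$ such that
\begin{equation}\label{acyclic}
\operatorname{diam}V(z)\leq s\quad\Longrightarrow\quad \FR(z)\leq\rho(s).
\end{equation}

If $\Gamma$ has property A, so does the $1$-skeleton. The same is true for the absence of expanders. Indeed, an equivariant map $V\to\Gamma$ has fibers of some finite size $N$, and it sends edges to edges or vertices of a suitable Cayley graph. The image of a subgraph with expansion constant $c$ then has expansion constant at least $c/N^2$.

\subsection{Duality and subgroups}

The first lemma is the duality mentioned in \cite[Section 4]{G}.

\begin{lemma}\label{lem-dual}
If $X$ is an $n$-manifold and \eqref{problem} holds for some $1\leq i\leq n-2$, then it holds for $n-1-i$.
\end{lemma}

\begin{proof}
Let $z$ be an $i$-cycle with $\FR(z)>r$, and let $K\subset K'$ be the full subcomplexes on $V(z)$ and $N_r(V(z))$. The map $H_i(K)\to H_i(K')$ is nonzero, and so is its dual. Alexander duality gives natural isomorphisms
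$$H^i(K)\cong H_{n-i}(X,X\setminus K)\cong H_{n-1-i}(X\setminus K).$$
Hence some $(n-1-i)$-cycle $y$ in $X\setminus K'$ does not bound in $X\setminus K$. The set $X\setminus K'$ deformation retracts to the full subcomplex on $V\setminus N_r(V(z))$, so we may take $y$ simplicial and supported there. Then $N_r(V(y))$ misses $V(z)$, and therefore $\FR(y)>r$.
\end{proof}

\begin{lemma}\label{lem-sub}
Let $\Lambda\subset\Gamma$ be a subgroup with a finite classifying complex, whose universal cover is $X'$. If \eqref{problem} holds in $X'$, it holds in $X$.
\end{lemma}

\begin{proof}
The chain complexes of $X'$ and $X$ are free resolutions of $\F$ over $\F\Lambda$. So there are $\Lambda$-equivariant chain maps $\varphi:C_*(X')\to C_*(X)$, $\psi:C_*(X)\to C_*(X')$ and an equivariant $h$ with $\mathrm{id}-\psi\varphi=\partial h+h\partial$.

Suppose that $i$-cycles in $X$ have filling radius at most $R$. Given an $i$-cycle $z$ in $X'$, write $\varphi z=\partial T$ with $V(T)\subset N_R(V(\varphi z))$. Then $z=\partial(\psi T+hz)$. For a simplex $\sigma$ of $X'$, only finitely many simplices of $X$ meet $N_R(V(\varphi\sigma))$. Their images under $\psi$, and the chain $h\sigma$, lie within some distance $R'$ of $\sigma$. Since there are finitely many $\Lambda$-orbits of $\sigma$, we may take $R'$ independent of $\sigma$. Thus $\FR(z)\leq R'$.
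\end{proof}

\section{Preliminary results}

\subsection{Weights}

Put $L=4b^2$. A \emph{weight} is a function $w:V\to(0,\infty)$ such that $w(u)\leq Lw(v)$ for adjacent $u,v$. Positive constants and the functions $L^{\pm d(\cdot,A)}$ are weights, and so are positive linear combinations of weights. We set
$$w(A)=\sum_{v\in A}w(v),\qquad w(c)=w(V(c))$$
for finite sets $A$ and chains $c$. Then $w(c+c')\leq w(c)+w(c')$, and
\begin{equation}\label{nbhd}
w(N_r(A))\leq (Lb)^r\,w(A).
\end{equation}

\subsection{Partitions}

The \emph{frontier} $\Fr$ of a partition of a finite set $Y\subset V$ is the set of vertices of $Y$ which are adjacent to a vertex in another part. The next lemma is a known form of property A (compare \cite{E}). We prove it with the coupling of Kleinberg and Tardos \cite{KT}.

\begin{lemma}\label{lem-partA}
Assume that $\Gamma$ has property A. For every $\epsilon>0$ there is $s$ such that, for every weight $w$, every finite $Y\subset V$ has a partition into sets of diameter at most $s$ with $w(\Fr)\leq\epsilon w(Y)$.
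\end{lemma}

\begin{proof}
Take probability measures $p_v$ supported in $N_{s/2}(v)$, with $\|p_u-p_v\|_1\leq\epsilon/b$ for adjacent $u,v$. Consider a Poisson process of unit intensity of points $(x,y,t)\in V\times(0,1)\times(0,\infty)$. Label $v$ by the coordinate $x$ of the point with smallest $t$ among those satisfying $y<p_v(x)$. Vertices with the same label are at distance at most $s$.

The labels of $u$ and $v$ agree if the first point below $\max(p_u,p_v)$ is also below $\min(p_u,p_v)$. This has probability
$$\frac{\sum_x\min(p_u(x),p_v(x))}{\sum_x\max(p_u(x),p_v(x))}\geq1-\|p_u-p_v\|_1 .$$
Partition $Y$ by labels. Each vertex lies in the frontier with probability at most $\epsilon$, so some outcome has $w(\Fr)\leq\epsilon w(Y)$.
\end{proof}

Without expanders there is a weaker conclusion. The first step of its proof is the familiar relation between expanders and separators; see \cite{H}.

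\begin{lemma}\label{lem-partB}
Assume that $\Gamma$ contains no expanders. For every $\epsilon\in(0,1)$ there is $N$ such that, for every weight $w$, every finite $Y\subset V$ has a partition with $w(\Fr)\leq\epsilon w(Y)$ in which each part $P$ satisfies
$$|P|\leq N\qquad\text{or}\qquad w(P)\leq\epsilon w(Y).$$
\end{lemma}

\begin{proof}
Fix an integer $q\geq4/\epsilon$, and set $\eta=\epsilon L^{-q}/4$ and $c=\eta/(1+\log_2(1/\eta))$. By hypothesis there is $N$ such that every finite $P\subset V$ with $|P|>N$ has a nonempty subset $A$, with $|A|\leq|P|/2$, which is joined to $P\setminus A$ by fewer than $c|A|$ edges.

\medskip\noindent{\it Step 1.} Let $G\subset V$ be finite. Starting from $G$, split a part in this way as long as some part has more than $\max(N,\eta|G|)$ vertices. Charge the edges of each cut to the vertices of the smaller side. Each time a vertex is charged its part is at least halved, so this happens at most $1+\log_2(1/\eta)$ times. Hence at most $\eta|G|$ edges are cut in total.

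\medskip\noindent{\it Step 2.} The integer $\lambda(v)=\lfloor\log_Lw(v)\rfloor$ changes by at most one along an edge. Choose $a$ so that the vertices of $Y$ with $\lambda\equiv a$ or $a-1\pmod q$ have total weight at most $2w(Y)/q\leq\epsilon w(Y)/2$. Divide $Y$ into the bands
$$G_k=\{v\in Y: a+kq\leq\lambda(v)<a+(k+1)q\},\qquad k\in\mathbb Z.$$
An edge between different bands has both ends among the vertices just counted.

Now apply Step 1 to each band. On $G_k$ the weight varies by a factor of at most $L^q$. So the ends of the cut edges have weight at most $2\eta L^qw(G_k)=\epsilon w(G_k)/2$, and a part with at most $\eta|G_k|$ vertices has weight at most $\epsilon w(G_k)$. Summing over $k$ gives the lemma.
\end{proof}

\subsection{Cutting a cycle}

\begin{lemma}\label{lem-cut}
Let $z$ be a $(j+1)$-cycle, $j\geq0$, and let $\{P_a\}$ be a partition of $V(z)$. There are chains $z_a$ with $z=\sum_az_a$ such that, for every weight $w$,
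$$V(z_a)\subset (P_a\cup\Fr)\cap N_1(P_a),\qquad \sum_aw(\partial z_a)\leq b\,w(\Fr).$$
If $\partial T_a=\partial z_a$ for each $a$, then
\begin{equation}\label{decomp}
z=z'+\sum_ay_a,\qquad z'=\sum_aT_a,\qquad y_a=z_a-T_a,
\end{equation}
is a decomposition of $z$ into cycles.
\end{lemma}

\begin{proof}
Assign each simplex of $z$, with its coefficient, to one part containing a vertex of that simplex. This defines $z_a$. A vertex of $z_a$ outside $P_a$ is adjacent to $P_a$, which gives the inclusion. Since $\sum_a\partial z_a=0$, a vertex of $\partial z_a$ is also a vertex of some $z_{a'}$ with $a'\neq a$, and hence lies in $\Fr$. Each vertex belongs to at most $b$ of the sets $N_1(P_a)$, so the inequality follows. The last assertion is immediate.
\end{proof}

\section{Essential cycles of small weight}

Let $B\subset V$ be nonempty and put $w_B=L^{-d(\cdot,B)}$. We call a cycle $z$ \emph{$B$-essential} if every chain with boundary $z$ has a vertex in $B$. An essential cycle is nonzero. If a sum of cycles is essential, so is one of the summands.

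For a locally finite cycle $c$ and a vertex $o$, let $c_r$ be the part of $c$ formed by the simplices with all vertices in $N_r(o)$, $r\in\mathbb N$. Since $\partial c_r=-\partial(c-c_r)$, all vertices of $\partial c_r$ are at distance exactly $r$ from $o$.

\begin{lemma}\label{lem-sphere}
Let $m=\cd_\F\Gamma\geq1$. There is a finite set $B$ for which there are $B$-essential $(m-1)$-cycles $z$ with $w_B(z)$ arbitrarily small.
\end{lemma}

\begin{proof}
We have $H^m_c(X;\F)=H^m(\Gamma;\F\Gamma)\neq0$; see \cite[VIII.6.7, VIII.7.5]{Br}. Locally finite chains form the dual space of finitely supported cochains. Hence there are a finitely supported $m$-cocycle $\alpha$ and a locally finite $m$-cycle $c$ with $\alpha(c)\neq0$. Let $B$ be the vertex set of the support of $\alpha$.

If $r$ is large and $\partial T=\partial c_r$, then $T-c_r$ is a boundary, so $\alpha(T)=\alpha(c_r)\neq0$. Thus $\partial c_r$ is essential. Moreover $w_B(\partial c_r)\leq Cb^rL^{-r}\to0$.
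\end{proof}

The next statement is the linking lemma of \cite{CL,G}, with a bound on the size of the cycle.

\begin{lemma}\label{lem-line}
Let $X$ be a manifold of dimension $n\geq3$, and let $B$ be the vertex set of a geodesic line in the $1$-skeleton. For every integer $r\geq4$ there is a $B$-essential $(n-2)$-cycle $z$ with
$$d(V(z),B)\geq r/2-1,\qquad w_B(z)\leq L\,2^{-r}.$$
\end{lemma}

\begin{proof}
Such lines exist because $\Gamma$ is infinite and acts cocompactly. Write $B=B_+\cup B_-$, two rays starting at a vertex $o$. Let $c$ be the fundamental cycle of $X$ and $\Sigma=\partial c_r$.

For $v\in V(\Sigma)$ put $t_\pm=d(v,B_\pm)$, and let $a_\pm$ be the distance from $o$ to a point of $B_\pm$ nearest to $v$. Then $a_++a_-\leq t_++t_-$ and $r\leq t_\pm+a_\pm$, so
$$t_++t_-\geq r.$$
Let $\Sigma_+$ be the part of $\Sigma$ formed by the simplices having a vertex with $t_+\leq t_-$, and let $\Sigma_-=\Sigma-\Sigma_+$. Then $V(\Sigma_\pm)$ is at distance at least $r/2-1$ from $B_\mp$. The cycle $z=\partial\Sigma_+=-\partial\Sigma_-$ is therefore at distance at least $r/2-1$ from $B$, and $w_B(z)\leq b^rL^{1-r/2}=L2^{-r}$.

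Suppose that $z=\partial T$ with $V(T)\cap B=\emptyset$. Write the cycles $\Sigma_+-T$ and $\Sigma_-+T$ as $\partial Q_+$ and $\partial Q_-$. Since $\partial Q_+$ has no vertex on $B_-$, the coherently oriented $n$-simplices around any one vertex of $B_-$ all have the same coefficient in $Q_+$. Consecutive vertices share an $n$-simplex and $Q_+$ is finite, so this coefficient is zero along the whole ray, and in particular at $o$. The same holds for $Q_-$. But $X$ has no nonzero finite $n$-cycles, so $Q_++Q_-=c_r$, which does not vanish around $o$. This contradiction shows that $z$ is essential.
\end{proof}

Lemmas \ref{lem-sphere}, \ref{lem-line} and \ref{lem-dual} recover the known cases $i=n-1,\ n-2,\ 1$ of \eqref{problem}, over every field.

\section{Cycles of dimension two}

This section contains the proof of Theorem \ref{thm-two}. The main point is that a bound on the filling radius in one dimension forbids light essential cycles in the next.

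\begin{prop}\label{prop-light}
Assume that $\Gamma$ contains no expanders and that all $j$-cycles have filling radius at most $R$. Then there is $c_0>0$ such that $w_B(z)\geq c_0$ for every $B$ and every $B$-essential $(j+1)$-cycle $z$.
\end{prop}

\begin{proof}
Put $C=(Lb)^R$ and choose $\epsilon$ with $(2+Cb)\epsilon\leq1/2$. Let $N$ be given by Lemma \ref{lem-partB}, and set
$$N'=Nb^{R+1},\qquad c_0=L^{-R-\rho(N')}.$$

\noindent\emph{Claim:} Let $w\geq w_B$ be a weight. If $z$ is an essential $(j+1)$-cycle with $w(z)<c_0$, there is an essential $(j+1)$-cycle of weight at most $w(z)/2$.

\medskip
Partition $V(z)$ by Lemma \ref{lem-partB} and cut $z$ by Lemma \ref{lem-cut}. Choose fillings $T_a$ of $\partial z_a$ with $V(T_a)\subset N_R(V(\partial z_a))$. By \eqref{nbhd},
$$\sum_aw(T_a)\leq Cb\,\epsilon\,w(z).$$
One of the cycles in \eqref{decomp} is essential. We have $w(z')\leq w(z)/2$. If $w(P_a)\leq\epsilon w(z)$, then also
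$$w(y_a)\leq w(P_a)+w(\Fr)+w(T_a)\leq w(z)/2 .$$

It remains to see that $y_a$ is not essential when $|P_a|\leq N$. In that case $V(y_a)\subset N_{R+1}(P_a)$ has at most $N'$ elements. Since $j+1\geq1$, the connected components of $y_a$ are cycles, each of diameter at most $N'$. By \eqref{acyclic}, $y_a$ bounds within distance $\rho(N')$ of $V(y_a)$, hence within distance $R+\rho(N')$ of $V(z)$. On the other hand, $w_B(z)<c_0$ implies $d(V(z),B)>R+\rho(N')$. So this filling misses $B$, and the claim is proved.

\medskip
Suppose now that $z$ is essential and $w_B(z)<c_0$. Take $w=w_B+\delta$, with $\delta>0$ so small that $w(z)<c_0$. Iterating the claim gives essential cycles of arbitrarily small weight. This is impossible, because a nonzero chain has weight at least $\delta$.
\end{proof}

Let $M$ be as in Theorem \ref{thm-two}. If the $(n-3)$-cycles had bounded filling radius, Proposition \ref{prop-light} would contradict Lemma \ref{lem-line}. So \eqref{problem} holds for $i=n-3$, and by Lemma \ref{lem-dual} for $i=2$. When $n\leq6$ the values $0,1,2,n-3,n-2,n-1$ exhaust all the dimensions below $n$. \qed

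\section{Cycles of every dimension}

We turn to Theorem \ref{thm-all}. The conclusion of Proposition \ref{prop-light} is too weak to be iterated, so we work with the following isoperimetric property:
\begin{quote}
$(W_j)$\quad There is $C\geq1$ such that for every weight $w$ and every $j$-cycle $z$ there is a chain $T$ with $\partial T=z$ and $w(T)\leq Cw(z)$.
\end{quote}
We propagate it by splitting off small cycles and iterating on a lighter remainder, a scheme familiar from proofs of isoperimetric inequalities such as \cite{W}.

\begin{prop}\label{prop-up}
If $\Gamma$ has property A, then $(W_j)$ implies $(W_{j+1})$.
\end{prop}

\begin{proof}
Let $C$ be the constant in $(W_j)$.

\medskip\noindent\emph{Claim 1:} For every weight $w$, a nonzero $j$-cycle $y$ has a filling $T$ with
$$w(T)\leq2Cw(y),\qquad V(T)\subset N_t(V(y)),\quad t=\log_L(2C|V(y)|).$$
Indeed, apply $(W_j)$ to the weight
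$$\tilde w=w+\frac{w(y)}{|V(y)|}\,L^{d(\cdot,V(y))}.$$
Since $\tilde w(y)=2w(y)$, we get a filling with $\tilde w(T)\leq2Cw(y)$. The two summands of $\tilde w$ give the two conclusions.

\medskip\noindent\emph{Claim 2:} There is $C'$ such that, for every weight $w$, every $(j+1)$-cycle $z$ can be written as
$$z=z'+\partial Q,\qquad w(z')\leq\tfrac12w(z),\qquad w(Q)\leq C'w(z).$$
Take $\epsilon=1/(4Cb)$, partition $V(z)$ by Lemma \ref{lem-partA} into sets of diameter at most $s$, and cut $z$ by Lemma \ref{lem-cut}. Fill each $\partial z_a$ by a chain $T_a$ from Claim 1, with $T_a=0$ if $\partial z_a=0$. In \eqref{decomp} we then have
$$w(z')\leq2C\sum_aw(\partial z_a)\leq2Cb\,\epsilon\,w(z)=\tfrac12w(z).$$
Since $|V(z_a)|\leq b^{s+1}$, the chain $T_a$ lies within distance $t_0=\log_L(2Cb^{s+1})$ of $V(z_a)$. So $y_a$ has diameter at most $s+2+2t_0$. By \eqref{acyclic}, $\sum_ay_a=\partial Q$ for a chain $Q$ lying within distance $t_0+\rho(s+2+2t_0)$ of $V(z)$. This distance is independent of $z$ and $w$, and \eqref{nbhd} gives the claim.

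\medskip
Finally, given $w$ and $z\neq0$, choose $\delta>0$ so that $w'=w+\delta$ satisfies $w'(z)\leq2w(z)$. Apply Claim 2 with the weight $w'$ to $z$, then to $z'$, and so on. A nonzero chain has weight at least $\delta$, so the remainder vanishes after finitely many steps. The sum $T$ of the chains $Q$ fills $z$, and $w(T)\leq2C'w'(z)\leq4C'w(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
Let $\Gamma$ have property A and put $m=\cd_\F\Gamma$. Suppose that the $i$-cycles have bounded filling radius for some $i<m$. Then $(W_i)$ holds by \eqref{nbhd}, and $(W_{m-1})$ holds by Proposition \ref{prop-up}. Every filling $T$ of a $B$-essential cycle has $w_B(T)\geq1$, so this contradicts Lemma \ref{lem-sphere}.

Conversely, let $i\geq m$. The modules of cycles $Z_{i-1}$ and $Z_i$ of the augmented chain complex are projective over $\F\Gamma$. Hence there are an equivariant retraction $C_i\to Z_i$ and an equivariant section $Z_i\to C_{i+1}$ of $\partial$. Their composition $h$ satisfies $\partial hz=z$ on cycles. There are finitely many orbits of simplices, so $h$ moves supports by a bounded distance and \eqref{problem} fails.

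The second part follows from the first, applied to $\Lambda$, and Lemma \ref{lem-sub}.
\end{proof}

\begin{rema}\label{rem-davis}{\rm
Let $M$ be obtained by the reflection trick \cite[Chapter 11]{D} from a compact aspherical PL $n$-manifold with a flag triangulation of its nonempty boundary. The link of a boundary vertex is a flag $(n-2)$-sphere, and $\pi_1(M)$ contains a finite index subgroup $\Lambda$ of the corresponding right-angled Coxeter group. This $\Lambda$ is the fundamental group of a closed aspherical $(n-1)$-manifold, and it has property A because it is linear. Theorem \ref{thm-all} then gives \eqref{problem} for $i\leq n-2$, hence for all $i\leq n-1$, whether or not $\pi_1(M)$ contains expanders.}
\end{rema}

\section{Entire minimizing cycles}

In this section $X$ carries its Riemannian metric, $\F=\mathbb Z/2$, and $\M$ denotes mass. We use the following standard facts about rectifiable chains mod $2$; see \cite{Fl}, \cite[4.2.26]{F}, and, for the convergence of minimizers, the argument of \cite[Theorem 34.5]{Si}.
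\begin{itemize}
\item[i.] Chains with locally bounded mass and boundary mass subconverge in the local flat topology, and mass is lower semicontinuous. If the chains are minimizing and have no boundary in an open set, then so does the limit, and the mass measures converge there.
\item[ii.] There are $r_0,c>0$, depending only on $M$, such that a minimizing chain has mass at least $c$ in every ball of radius $r_0$ which is centered on its support and misses its boundary. This is the monotonicity formula.
\item[iii.] Rectifiable chains compute the homology of a finite polyhedron.
\item[iv.] For $\epsilon>0$, a compact $(k-1)$-cycle $S$ in $\mathbb R^n$ can be written as $P+\partial Q$. Here $P$ is a cycle of the cubical grid of side $\epsilon$, $\M(Q)\leq C\epsilon\M(S)$, and both chains lie within distance $C\epsilon$ of $S$. This is the deformation theorem.
\end{itemize}

Finite coefficients are needed for the next bound. Estimates of this kind are known from work of F.~Morgan and of Z.~Liu, and we include a proof.

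\begin{lemma}\label{lem-mass}
Let $1\leq k\leq n-1$. There are $0<r_1<r_2$ and $C$ such that a $k$-chain which is minimizing and has no boundary in a ball $B_{r_2}(x)\subset X$ has mass at most $C$ in $B_{r_1}(x)$.
\end{lemma}

\begin{proof}
By cocompactness we may work in a chart centered at $x$, with a uniform bi-Lipschitz constant, whose domain is a Euclidean cube of large fixed size. Let $T$ be the chain and $\mu(r)$ its Euclidean mass in the Euclidean ball $B_r$. For almost every $r\in(1/2,1)$, the boundary $S$ of $T|_{B_r}$ has mass at most $\mu'(r)$.

Apply iv.\ with $\epsilon\leq1$. The cycle $P$ bounds a grid $k$-chain $P'$ in the cube. Its coefficients are $0$ or $1$, so $\M(P')\leq C\epsilon^{k-n}$. Comparing $T|_{B_r}$ with $P'+Q$ gives
$$\mu(r)\leq C_1\big(\epsilon\mu'(r)+\epsilon^{k-n}\big).$$
We may assume that $\mu(1/2)\geq2C_1$. Put $\beta=1/(n-k)$ and choose $\epsilon=(2C_1/\mu(r))^{\beta}$. This yields $\mu'\geq c_1\mu^{1+\beta}$ almost everywhere in $(1/2,1)$. Since $\mu$ is nondecreasing, integration gives $\mu(1/2)^{-\beta}\geq c_1\beta/2$.
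\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-min}]
In each case of the statement, Sections 4--6 provide $(k-1)$-cycles $z_j$ mod $2$ with $\FR(z_j)\to\infty$. By i.\ there is a chain $T_j$ of least mass among the locally rectifiable chains of finite mass with boundary $z_j$. By ii.\ its support is compact. By iii.\ the support contains a point $x_j$ whose distance to $z_j$ tends to infinity.

Applying deck transformations, we may assume that the $x_j$ stay in a compact set. The boundaries $z_j$ then leave every compact set, and Lemma \ref{lem-mass} bounds the masses of the $T_j$ locally. By i.\ a subsequence converges to an entire minimizing cycle. By ii.\ and the convergence of the mass measures, the limit is nonzero.
\end{proof}

\section{Codimension one}

We finish with the proof of Theorem \ref{thm-hyp}. Now $X$ is any connected regular cover of a closed Riemannian manifold, with infinite deck group $\Gamma$. Fix a finite symmetric generating set $S$. Let $D$ be a finite union of open simplices of a lifted triangulation, of all dimensions, whose translates partition $X$.

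The two statements are treated together. The \emph{admissible} functions and their energies are, respectively,
\begin{align*}
&u\in BV_{\rm loc}(X;\{-1,1\}),&&\E(u;U)=\tfrac12|Du|(U),\\
&u\in H^1_{\rm loc}(X;[-1,1]),&&\E(u;U)=\int_U\frac{|\nabla u|^2}{2}+\frac{(1-u^2)^2}{4\varepsilon^2}.
\end{align*}
In both cases $\E(u;\cdot)$ is a measure, it is even in $u$, and
\begin{equation}\label{lattice}
\E(\max(u,v);\cdot)+\E(\min(u,v);\cdot)\leq\E(u;\cdot)+\E(v;\cdot).
\end{equation}
For a bounded open set $U$ let $\delta(u;U)$ be the supremum of $\E(u;U)-\E(v;U)$ over admissible $v$ which agree with $u$ outside a compact subset of $U$. It is nondecreasing in $U$. We call $u$ an \emph{entire minimizer} if $\delta(u;U)=0$ for all $U$. Put $a_\gamma(u)=\int_{\gamma D}u$.

\begin{prop}\label{prop-hyp}
There are an entire minimizer $u$ and $s\in S$ with $a_1(u)\,a_s(u)\leq0$.
\end{prop}

This implies Theorem \ref{thm-hyp}. In the first case $u$ is not constant, and we take the set $\{u=1\}$. In the second case, truncation shows that $u$ also minimizes without the constraint $|u|\leq1$, so it solves the equation. If it did not change sign, it would vanish on an open set, and hence everywhere by the strong maximum principle. But $u\equiv0$ is unstable when $\varepsilon^2\lambda_0(X)<1$.

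\subsection{Compactness}

\begin{lemma}\label{lem-compact}
If $\delta(u_j;U)\to0$ for every $U$, then a subsequence of $u_j$ converges in $L^1_{\rm loc}$ to an entire minimizer.
\end{lemma}

\begin{proof}
Given $U$, let $\phi$ be admissible, equal to $1$ on $U$ and to $-1$ outside a compact set. Comparing $u_j$ with $\max(u_j,\phi)$ and using \eqref{lattice}, we get $\E(u_j;U)\leq\E(\phi;X)+o(1)$. So a subsequence converges in $L^1_{\rm loc}$ to an admissible $u$, and the energy is lower semicontinuous on open sets.

Let $v$ be a compact perturbation of $u$, and let $\tau\geq0$ be a smooth proper function such that $v-u$ has compact support in $\{\tau<1\}$. In the first case, pass to a subsequence and choose a regular level $\{\tau=t\}$, $1<t<2$, which carries no energy of $u$ or of any $u_j$, and on which the traces of $u_j$ converge in $L^1$ to that of $u$. Gluing $v$ to $u_j$ along it gives
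$$\E(u_j;\{\tau<t\})\leq\E(v;\{\tau<t\})+o(1).$$
In the second case, divide $\{1\leq\tau<2\}$ into $m$ shells. Along a subsequence there is a shell $\{t\leq\tau<t'\}$ in which the volume and the energies of $u_j$ and $u$ are $O(1/m)$. Interpolating between $v$ and $u_j$ with a cutoff in that shell gives the same inequality, with an additional error $O(1/m)$. Letting $j\to\infty$, and then $m\to\infty$, we obtain $\E(u;\{\tau<1\})\leq\E(v;\{\tau<1\})$.
\end{proof}

\subsection{Amenable groups}

Suppose that $\Gamma$ is amenable. Let $\phi$ be admissible, equal to $1$ near $\overline D$ and to $-1$ outside a compact set $K$. Let $S'$ be the finite set of $\gamma$ such that $\gamma D$ meets $K$. For a finite $F\subset\Gamma$ put $v=\max_{\gamma\in F}\phi\circ\gamma^{-1}$. Its energy is carried by the tiles $\gamma D$ with $\gamma\in FS'\setminus F$, and by \eqref{lattice} it is uniformly bounded on each tile. So, given $0<\lambda<|D|$, we can choose a F\o lner set $F$ with $\E(v;X)\leq\lambda^2|F|$.

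By the direct method, the functional
$$\E(u;X)+\lambda\int_X(u-v)^2$$
has an admissible minimizer $u_\lambda$. It satisfies
$$\delta(u_\lambda;U)\leq4\lambda|U|,\qquad \int_X(u_\lambda-v)^2\leq\lambda|F|.$$
Since $v=1$ on $FD$, there is $\gamma\in F$ with $\int_{\gamma D}(u_\lambda-1)^2\leq\lambda<|D|$, and hence $a_\gamma(u_\lambda)>0$. Since $v=-1$ outside a compact set, $a_\gamma(u_\lambda)<0$ for all but finitely many $\gamma$. The Cayley graph is connected, so $a_\gamma(u_\lambda)\,a_{\gamma s}(u_\lambda)\leq0$ for some $\gamma\in\Gamma$ and $s\in S$.

Replace $u_\lambda$ by $u_\lambda\circ\gamma$ and let $\lambda\to0$ along a sequence for which $s$ is constant. Lemma \ref{lem-compact} gives Proposition \ref{prop-hyp}.

\subsection{Nonamenable groups}

We combine two known tools. One is the decrease of energy per tile under equivariant local moves, used for instance for majority dynamics in \cite{BC}. The other is the spectral gap of Bernoulli shifts over nonamenable groups (see \cite{LN}), whose short proof is included in Step 2.

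Give $\Omega=\{-1,1\}^{\Gamma\times\mathbb N}$ the uniform product measure and the action $(g\omega)(\gamma,i)=\omega(g^{-1}\gamma,i)$. On functions on $X$ put $gu=u\circ g^{-1}$. Let $\mathcal C$ be the class of equivariant maps $\omega\mapsto u$ into admissible functions such that:
\begin{itemize}
\item the restriction of $u$ to any bounded set depends on finitely many coordinates of $\omega$;
\item $u$ and $-u$ have the same law.
\end{itemize}
By the first condition, all the local quantities below are measurable and take finitely many values. The class is nonempty: take $u=\omega(\gamma,1)$ on $\gamma D$ in the first case, and $u\equiv0$ in the second. Set
$$e(u)=\mathbb E\,\E(u;D),\qquad e_*=\inf_{\mathcal C}e.$$

\noindent{\it Step 1.} We show that for every $U$ there is $p>0$ such that
\begin{equation}\label{deficit}
\tfrac p2\,\mathbb E\,\delta(u;U)\leq e(u)-e_*\qquad\text{for all }u\in\mathcal C .
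\end{equation}
For each restriction $f$ of an admissible function to $U$, choose an admissible compact perturbation $\Phi(f)$ in $U$ which lowers the energy by at least $\delta(f;U)/2$.

Let $u\in\mathcal C$. By equivariance it involves only finitely many indices of $\mathbb N$; let $i\neq i'$ be two unused ones. Let $S_U$ be the finite set of $g\neq1$ with $gU\cap U\neq\emptyset$. Call $\gamma$ \emph{marked} if $\omega(\gamma,i)=1$ and $\omega(\gamma g,i)=-1$ for all $g\in S_U$. This has probability $p=2^{-1-|S_U|}$, and the sets $\gamma U$ with $\gamma$ marked are disjoint. On each of them replace $u$ by
$$\sigma_\gamma\,\gamma\,\Phi\big(\sigma_\gamma(\gamma^{-1}u)|_U\big),\qquad\sigma_\gamma=\omega(\gamma,i').$$
The resulting function $u'$ is equivariant and depends locally on finitely many coordinates. Changing $(u,\sigma)$ to $(-u,-\sigma)$ preserves the joint law with the marks and changes $u'$ to $-u'$. Hence $u'\in\mathcal C$.

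The signed measure $\nu=\E(u;\cdot)-\E(u';\cdot)$ is carried by the marked sets. By invariance, and since the marks are independent of $u$,
\begin{align*}
e(u)-e(u')&=\sum_\gamma\mathbb E\big[\mathbf 1_{\{\gamma\text{ marked}\}}\,\nu(D\cap\gamma U)\big]
=\sum_\gamma\mathbb E\big[\mathbf 1_{\{1\text{ marked}\}}\,\nu(\gamma^{-1}D\cap U)\big]\\
&=\mathbb E\big[\mathbf 1_{\{1\text{ marked}\}}\,\nu(U)\big]\geq\tfrac p2\,\mathbb E\,\delta(u;U).
\end{align*}
As $e(u')\geq e_*$, this proves \eqref{deficit}.

\medskip\noindent{\it Step 2.} Take $u_j\in\mathcal C$ with $e(u_j)\leq e_*+2^{-j}$. By \eqref{deficit}, applied to an exhaustion of $X$, almost surely $\delta(u_j;U)\to0$ for every $U$.

Suppose that Proposition \ref{prop-hyp} is false. Then Lemma \ref{lem-compact} shows that, almost surely, $a_1(u_j)\,a_s(u_j)>0$ for all $s\in S$ and all large $j$. Put $f_j=\operatorname{sign}a_1(u_j)$, so that $f_j\circ s^{-1}=\operatorname{sign}a_s(u_j)$. By symmetry and bounded convergence,
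\begin{equation}\label{almost}
\mathbb Ef_j=0,\qquad\|f_j\|_{L^2}\to1,\qquad\|f_j\circ s^{-1}-f_j\|_{L^2}\to0\quad(s\in S).
\end{equation}

Expand a function $f\in L^2(\Omega)$ of mean zero as $f=\sum_Af_A\prod_{x\in A}\omega(x)$, over finite nonempty sets $A\subset\Gamma\times\mathbb N$. Define
$$f^\sharp(\gamma)=\Big(\sum_Af_A^2\,\frac{|A\cap(\{\gamma\}\times\mathbb N)|}{|A|}\Big)^{1/2}.$$
The map $f\mapsto f^\sharp\in\ell^2(\Gamma)$ is equivariant and preserves the norm. By the triangle inequality it does not increase distances. So \eqref{almost} produces almost invariant vectors in $\ell^2(\Gamma)$, which means that $\Gamma$ is amenable. This proves Proposition \ref{prop-hyp} for nonamenable groups, and with it Theorem \ref{thm-hyp}. \qed

\begin{thebibliography}{99}
\bibitem{A} M. Anderson, Complete minimal varieties in hyperbolic space, Invent. Math. 69 (1982).
\bibitem{B} V. Bangert, On minimal laminations of the torus, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989).
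\bibitem{BL} V. Bangert, U. Lang, Trapping quasiminimizing submanifolds in spaces of negative curvature, Comment. Math. Helv. 71 (1996).
\bibitem{BC} I. Benjamini, S.-O. Chan, R. O'Donnell, O. Tamuz, L.-Y. Tan, Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs, Stochastic Process. Appl. 126 (2016).
\bibitem{BM} I. Birindelli, R. Mazzeo, Symmetry for solutions of two-phase semilinear elliptic equations on hyperbolic space, Indiana Univ. Math. J. 58 (2009).
\bibitem{Br} K. Brown, Cohomology of Groups, Springer, 1982.
\bibitem{CdL} L. Caffarelli, R. de la Llave, Planelike minimizers in periodic media, Comm. Pure Appl. Math. 54 (2001).
\bibitem{CL} O. Chodosh, C. Li, Generalized soap bubbles and the topology of manifolds with positive scalar curvature, Ann. of Math. 199 (2024).
\bibitem{D} M. Davis, The Geometry and Topology of Coxeter Groups, Princeton Univ. Press, 2008.
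\bibitem{E} G. Elek, Uniform local amenability implies property A, Proc. Amer. Math. Soc. 149 (2021).
\bibitem{F} H. Federer, Geometric Measure Theory, Springer, 1969.
\bibitem{F2} H. Federer, The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension, Bull. Amer. Math. Soc. 76 (1970).
\bibitem{Fl} W. Fleming, Flat chains over a finite coefficient group, Trans. Amer. Math. Soc. 121 (1966).
\bibitem{G} M. Gromov, No metrics with positive scalar curvatures on aspherical 5-manifolds, arXiv:2009.05332.
\bibitem{GHW} E. Guentner, N. Higson, S. Weinberger, The Novikov conjecture for linear groups, Publ. Math. IH\'ES 101 (2005).
\bibitem{H} D. Hume, A continuum of expanders, Fund. Math. 238 (2017).
\bibitem{KT} J. Kleinberg, \'E. Tardos, Approximation algorithms for classification problems with pairwise relationships, J. ACM 49 (2002).
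\bibitem{KL} B. Kleiner, U. Lang, Higher rank hyperbolicity, Invent. Math. 221 (2020).
\bibitem{L} U. Lang, The asymptotic Plateau problem in Gromov hyperbolic manifolds, Calc. Var. Partial Differential Equations 16 (2003).
\bibitem{LN} R. Lyons, F. Nazarov, Perfect matchings as IID factors on non-amenable groups, European J. Combin. 32 (2011).
\bibitem{Mo} J. Moser, Minimal solutions of variational problems on a torus, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986).
\bibitem{Mr} B. Mramor, Minimisers of the Allen--Cahn equation and the asymptotic Plateau problem on hyperbolic groups, arXiv:1508.06751.
\bibitem{NY} P. Nowak, G. Yu, Large Scale Geometry, European Math. Soc., 2012.
\bibitem{O} D. Osajda, Small cancellation labellings of some infinite graphs and applications, Acta Math. 225 (2020).
\bibitem{S} M. Sapir, A Higman embedding preserving asphericity, J. Amer. Math. Soc. 27 (2014).
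\bibitem{Si} L. Simon, Lectures on Geometric Measure Theory, Australian National University, 1983.
\bibitem{W} S. Wenger, Isoperimetric inequalities of Euclidean type in metric spaces, Geom. Funct. Anal. 15 (2005).
\end{thebibliography}

\end{document}
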